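\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Approximation Algorithms for Reliable Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]

\newcommand{\Rp}{\mathbb R_{\geq 0}}
\newcommand{\Zp}{\mathbb Z_{\geq 0}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rnd}{\mathrm{RND}}
\newcommand{\mrnd}{\mathrm{Multi}\text{-}\mathrm{RND}}
\newcommand{\capk}{\mathrm{Cap}\text{-}k\text{-}\mathrm{ECSS}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newenvironment{proofof}[1]{\begin{proof}[{Proof of #1}]}{\end{proof}}

\begin{document}

\begin{abstract}
We give approximation algorithms for minimum-cost network design under an all-terminal reliability constraint. In the Reliable Network Design problem, denoted $\rnd$, each edge $e$ of an $n$-vertex graph has a cost $c_e$ and fails independently with probability $p_e$. We seek a cheapest spanning subgraph that is disconnected with probability at most $\eps$. The problem has been studied for more than forty years, but to our knowledge no approximation algorithm was known for it.

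It is $\#$P-hard to achieve any approximation factor while meeting the target exactly, so we allow failure probability $(1+\eta)\eps$ for an arbitrarily small $\eta>0$. If $p_e\geq p$ for all edges, we obtain the factor $(1+\eta)\ln(1/p)/(1-p)$. This is a constant for every fixed $p$, and we show that already for $p=1/2$ the factor cannot be brought arbitrarily close to one. For arbitrary probabilities we obtain the factor $O(\log(n/\eta))$. When parallel copies of an edge may be bought and $\eps\leq1/2$, we give a deterministic $5$-approximation algorithm that meets the target exactly.

We adapt the capacitated first stage and the bidirection argument that Boyd, Cheriyan, Haddadan and Ibrahimpur used for Flexible Graph Connectivity. We combine them with the observation that reliability is a log-concave function of the edge capacities $\ln(1/p_e)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

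A network that must tolerate faults can be designed against an adversary or against chance. The first approach leads to edge-connectivity requirements, for which there is a rich theory of approximation algorithms. The second leads to \emph{all-terminal reliability}, the probability that the network stays connected when its edges fail independently (see \cite{Colbourn}). The failure probability of a \emph{given} network can be estimated in polynomial time, by a theorem of Karger \cite{Karger99}. This paper is about \emph{choosing} the network.

An instance of \emph{Reliable Network Design} ($\rnd$) consists of a connected multigraph $G=(V,E)$ with $n\geq2$ vertices and $m$ edges, costs $c_e\geq0$, failure probabilities $p_e\in[0,1)$, and a target $\eps\in(0,1)$. All numbers are rational and written in binary. For $F\subseteq E$, let $U(F)$ be the probability that $(V,F)$ is disconnected after each edge $e$ has been deleted independently with probability $p_e$. We call $F$ feasible if $U(F)\leq\eps$. We assume that $E$ is feasible, and we write $\opt$ for the least cost $c(F)$ of a feasible set. In the variant $\mrnd$, we may buy any number $z_e\in\Zp$ of copies of $e$. Each copy costs $c_e$, and the copies fail independently.

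The problem $\rnd$ goes back at least to \cite{ACB82}, and the usual setting is that all edges have the same failure probability. The literature offers branch-and-bound methods, such as \cite{JHC93}, and many heuristics, such as \cite{DAS97,RRG04}. As far as we know, it has remained open whether any polynomial-time algorithm can guarantee both a failure probability near $\eps$ and a cost near $\opt$. Andreev et al.\ \cite{AMMS03} give a bicriteria approximation algorithm for a related problem on three-stage overlay networks, where each sink has its own reliability constraint.

More is known for adversarial models in which edges differ in vulnerability. These include bulk-robust design \cite{ASZ15}, Flexible Graph Connectivity \cite{AHM22,BCHI24,CJ24,IV25}, and its multi-tier extension \cite{CJK26}. Our starting point is the work of Boyd, Cheriyan, Haddadan and Ibrahimpur \cite{BCHI24}. They express the vulnerability of an edge as a capacity and solve an instance of the Capacitated $k$-Connected Subgraph problem ($\capk$), which asks for a cheapest subgraph whose cuts all have capacity at least $k$. The bound on the number of near-minimum cuts shows that this subgraph is close to feasible, and a second stage repairs it. Following Khuller and Vishkin \cite{KV94}, they also bidirect edges in order to compare a solution with rooted arborescences.

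For random failures, the natural capacity of an edge is
\[
u_e:=\ln(1/p_e),
\]
since all edges of a cut of capacity $\lambda$ fail with probability $\exp(-\lambda)$. A capacitated solution with $k=\ln(1/\eps)$ can still miss the target by a factor polynomial in $n$, as a long cycle shows. No single cut is then at fault, so there is no list of violated cuts to cover. The main task is to replace the second stage.

Some slack in the target is unavoidable (Theorem~\ref{thm:hard}). We therefore use the following notion.

\begin{definition}
Let $\eta\in(0,1]$. An \emph{$(\alpha,\eta)$-approximation algorithm} for $\rnd$ is a randomized algorithm that, with probability at least $2/3$, returns a set $F\subseteq E$ with $c(F)\leq\alpha\cdot\opt$ and $U(F)\leq(1+\eta)\eps$.
\end{definition}

Here $\opt$ always refers to the original target $\eps$, which may be exponentially small.

\subsection*{Our contributions:}
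Our first result gives a constant factor whenever the failure probabilities are bounded away from zero. Let $\pmin:=\min_e p_e$, and for $0<p<1$ define
\[
\rho(p):=\frac{\ln(1/p)}{1-p}.
\]
This function is decreasing, and $1\leq\rho(p)\leq1+\ln(1/p)$. For example, $\rho(1/2)<1.39$, $\rho(0.1)<2.56$ and $\rho(0.01)<4.66$. We show that the probability of staying connected is log-concave in the capacities. Thus, if buying a fraction $x_e$ of an edge gives it failure probability $p_e^{x_e}$, the reliability constraint is convex. It is also exact at integral points, and independent rounding preserves it in expectation.

\begin{theorem} \label{thm:const}
For every fixed $\eta$, there is a polynomial-time $\bigl((1+\eta)\rho(\pmin),\,\eta\bigr)$-approximation algorithm for instances of $\rnd$ with $\pmin>0$.
\end{theorem}

Our second result allows arbitrary failure probabilities. Its first stage is capacitated, as in \cite{BCHI24}, and brings the failure probability down to $2n^4\eps$. After that, a new edge gains almost nothing by having a failure probability below $1/\mathrm{poly}(n)$. We may therefore raise all the smaller probabilities and finish with the convex relaxation.

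\begin{theorem} \label{thm:log}
There is an $\bigl(O(\log(n/\eta)),\,\eta\bigr)$-approximation algorithm for $\rnd$ whose running time is polynomial in the input size and $1/\eta$.
\end{theorem}

For $\mrnd$ we need neither slack nor randomness. Bidirecting the edges shows that every contraction of a reliable network has large average capacity. We deduce that a single spanning tree, with suitable multiplicities, is nearly optimal.

\begin{theorem} \label{thm:multi}
There is a deterministic polynomial-time $5$-approximation algorithm for $\mrnd$ with $\eps\leq1/2$. Its output has failure probability at most $\eps$.
\end{theorem}

Our last result shows that Theorem~\ref{thm:const} needs its slack, and that its factor cannot be replaced by $1+\eta$.

\begin{theorem} \label{thm:hard}
Consider $\rnd$ with $p_e=1/2$ for all $e$.
\begin{enumerate}
\item[(a)] It is $\#$P-hard to find a set $F$ with $U(F)\leq\eps$ whose cost is within any finite factor of $\opt$.
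\item[(b)] For some constant $\eta>0$, there is no polynomial-time $(1+\eta,\eta)$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{enumerate}
\end{theorem}

These theorems determine the approximability, up to a constant factor, of $\rnd$ with any fixed failure probability and of $\mrnd$ with $\eps\leq1/2$. We do not prove that the logarithm in Theorem~\ref{thm:log} is necessary. It remains open whether $\rnd$ has a constant factor that is independent of $\pmin$.

Section~\ref{sec:convex} develops the convex relaxation and its rounding. Sections~\ref{sec:const} and~\ref{sec:log} use it to prove Theorems~\ref{thm:const} and~\ref{thm:log}. Section~\ref{sec:multi} treats $\mrnd$ and can be read independently. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{A Convex Relaxation for $\rnd$} \label{sec:convex}

For $w\in\Rp^E$, let $R(w)$ be the probability that $G$ stays connected when each edge $e$ fails independently with probability $\exp(-w_e)$. A nonnegative function $f$ is \emph{log-concave} if $f(ta+(1-t)b)\geq f(a)^tf(b)^{1-t}$ for all points $a,b$ and all $t\in(0,1)$. This property is preserved by affine substitutions, products and pointwise limits. We rely on two known results.

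\begin{proposition}[Anari, Oveis Gharan and Vinzant \cite{AOV21}] \label{pro:aov}
For every matroid, the polynomial $\sum_{B\text{ a basis}}\prod_{i\in B}y_i$ is log-concave on the nonnegative orthant.
\end{proposition}

\begin{proposition}[Karger \cite{Karger99}, Section~3.1] \label{pro:fpras}
Given a multigraph with rational edge failure probabilities and $\gamma,\beta\in(0,1)$, we can estimate the probability of disconnection within a factor of $1+\gamma$, with success probability $1-\beta$, in time polynomial in the input size, $1/\gamma$ and $\log(1/\beta)$.
\end{proposition}

The next lemma is the basis of the relaxation. We have not seen it stated, but its ingredients are known. Dughmi, Roughgarden and Yan \cite{DRY11} used the same parametrization to make the expected rank in a matroid concave. Padding with a dummy variable, as we do below, appears in the proofs of Mason's conjecture \cite{ALOV,BH20}.

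\begin{lemma} \label{lem:logconcave}
The function $R$ is log-concave on $\Rp^E$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of vectors $\alpha\in\Zp^E$ whose support is a connected spanning subgraph. Write $|\alpha|:=\sum_e\alpha_e$ and $w^\alpha/\alpha!:=\prod_e w_e^{\alpha_e}/\alpha_e!$. An edge survives with the probability that a Poisson variable of mean $w_e$ is nonzero. Hence
\[
R(w)=\exp\Bigl(-\sum_e w_e\Bigr)f(w),\qquad\text{where }f(w):=\sum_{\alpha\in\mathcal A}\frac{w^\alpha}{\alpha!}.
\]
It suffices to show that $f$ is log-concave.

Fix integers $N\geq d\geq n-1$. Form $G_N$ by taking $N$ parallel copies of every edge of $G$ and adding $N$ loops. The $d$-element edge-sets of $G_N$ that contain a spanning tree are the bases of a matroid, because their complements are the bases of a truncation of the cographic matroid of $G_N$. In its basis polynomial, substitute $w_e/N$ for each copy of $e$, and $d/N$ for each loop. By Proposition~\ref{pro:aov}, the resulting function
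\[
\sum_{\alpha\in\mathcal A,\ |\alpha|\leq d}\binom{N}{d-|\alpha|}\Bigl(\frac dN\Bigr)^{d-|\alpha|}\prod_{e\in E}\binom{N}{\alpha_e}\Bigl(\frac{w_e}{N}\Bigr)^{\alpha_e}
\]
is log-concave in $w$. Letting $N\to\infty$ and multiplying by $d!/d^d$, we find that
\[
f_d(w):=\sum_{\alpha\in\mathcal A,\ |\alpha|\leq d}\frac{d!}{(d-|\alpha|)!\;d^{|\alpha|}}\cdot\frac{w^\alpha}{\alpha!}
\]
is log-concave. For each $\alpha$, the first fraction lies in $[0,1]$ and tends to $1$ as $d\to\infty$. So $f_d\to f$ pointwise, by dominated convergence.
\end{proof}

We apply the lemma to an augmentation problem. Let $A$ be a set of edges that have already been bought, and let $L\subseteq E\setminus A$ be a set of candidates with $p_e>0$ for all $e\in L$. For $x\in[0,1]^L$, let $h(x)$ be the probability that $(V,A\cup L)$ becomes disconnected when $e\in A$ fails with probability $p_e$ and $e\in L$ fails with probability $p_e^{x_e}$. If $x$ is the incidence vector of $J\subseteq L$, then $h(x)=U(A\cup J)$. By Lemma~\ref{lem:logconcave}, the function $1-h$ is log-concave. (Edges of $A$ with $p_e=0$ are contracted first.)

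\begin{claim} \label{cl:deriv}
Let $h^e(x)$ be the probability of disconnection when, in addition, $e$ never fails. For all $e,f\in L$,
\[
\partial_eh=-u_e(h-h^e),\qquad |\partial_eh|\leq u_eh,\qquad |\partial_e\partial_fh|\leq u_eu_fh.
\]
\end{claim}
\begin{proof}
The difference $h-h^e$ is $p_e^{x_e}$ times a function that does not depend on $x_e$, and $h^e$ does not depend on $x_e$ either. This gives the identity. Since $0\leq h^e\leq h$, we get $\partial_eh\in[-u_eh,0]$. By the same argument, both $\partial_fh$ and $\partial_fh^e$ lie in $[-u_fh,0]$. Differentiating the identity now gives the last bound.
\end{proof}

We can evaluate $h$ only approximately, so we spell out how to solve the relaxation. The method is that of Frank and Wolfe \cite{FW56}, started from the point that buys every edge.

\begin{lemma} \label{lem:solve}
Let $\xi\in(0,1/2]$ satisfy $(1+2\xi)\eps\leq1$, and let $B\geq\max_{e\in L}c_e$. Suppose that some $J^*\subseteq L$ has $c(J^*)\leq B$ and $U(A\cup J^*)\leq\eps$. Then, in time polynomial in the input size and $1/\xi$, and with probability at least $0.99$, we can find $x\in[0,1]^L$ with
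\[
c^Tx\leq(1+\xi)B\qquad\text{and}\qquad h(x)\leq(1+\xi)\eps.
\]
\end{lemma}
\begin{proof}
Let $\Lambda\geq1$ be an integer upper bound on $\sum_{e\in L}u_e$ that is polynomial in the input size. Put
\[
\gamma:=\frac{\xi^2}{64\Lambda},\qquad \tau:=\frac{\xi^2}{16\Lambda^2},\qquad Q:=\{v\in[0,1]^L: c^Tv\leq B\}.
\]
Start from $x=\mathbf 1$ and perform $\lceil\tau^{-1}\ln(m/\xi)\rceil$ iterations of the following form. Compute a vector $g$ with $|g_e-\partial_eh(x)|\leq2\gamma u_eh(x)$ for all $e$. Find $v\in Q$ minimizing $g^Tv$, and replace $x$ by $x':=(1-\tau)x+\tau v$.

To obtain $g$, we estimate $h(x)$ and each $h^e(x)$ within a factor of $1+\gamma/2$ by Proposition~\ref{pro:fpras}, and we use Claim~\ref{cl:deriv}. The numbers $u_e$ and $p_e^{x_e}$ need only be computed with inverse polynomial relative error, because scaling one failure probability by a factor of $1+a$ changes $h$ and $h^e$ by at most that factor. With probability $0.99$ all estimates are accurate, and we assume this from now on.

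The final point is a convex combination of $\mathbf 1$ and points of $Q$, in which $\mathbf1$ has weight at most $\xi/m$. As $c(L)\leq mB$, its cost is at most $(1+\xi)B$.

We show by induction that $h(x)\leq(1+\xi)\eps$ throughout. Initially, $h(\mathbf 1)\leq U(A\cup J^*)\leq\eps$. An iteration moves each coordinate by at most $\tau$. By Claim~\ref{cl:deriv}, on the whole segment from $x$ to $x'$ we have
\begin{equation} \label{eq:segment}
h\leq\exp(\tau\Lambda)\,h(x)\leq(1+\xi/3)\,h(x).
\end{equation}
If $h(x)\leq(1+\xi/2)\eps$, this gives $h(x')\leq(1+\xi)\eps$.

Suppose instead that $h(x)>(1+\xi/2)\eps$. Let $x^*$ be the incidence vector of $J^*$, and put $r:=1-h(x)$ and $r^*:=1-h(x^*)$. Then $r^*-r\geq\xi\eps/2$. The induction hypothesis gives $r\geq1-\frac{1+\xi}{1+2\xi}\geq\xi/2$. Since $\ln(1-h)$ is concave,
\[
\nabla h(x)^T(x^*-x)\leq-r\ln(r^*/r)\leq-r(r^*-r)\leq-\xi^2\eps/4.
\]
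Replacing $\nabla h(x)$ by $g$ changes its inner product with $x^*-x$, or with $v-x$, by at most $2\gamma\Lambda h(x)\leq4\gamma\Lambda\eps$. Since $x^*\in Q$, the choice of $v$ implies
\[
\nabla h(x)^T(v-x)\leq-\xi^2\eps/4+8\gamma\Lambda\eps=-\xi^2\eps/8.
\]
By \eqref{eq:segment}, we have $h\leq2\eps$ on the segment. Taylor's theorem and Claim~\ref{cl:deriv} now give
\[
h(x')\leq h(x)-\tau\xi^2\eps/8+\tau^2\Lambda^2\eps\leq h(x).\qedhere
\]
\end{proof}

The next lemma rounds the relaxation. It is the only result of this section that the algorithms call directly, apart from Proposition~\ref{pro:fpras}.

\begin{lemma} \label{lem:augment}
Given $A$, $L$, a target $\eps>0$, a number $\xi\in(0,1/2]$ and a rational $\bar\rho\geq\max_{e\in L}\rho(p_e)$, we can compute, in time polynomial in the input size and $1/\xi$, a list of subsets of $L$ with the following property. Fix any $t\in(0,1]$ and any $J^*\subseteq L$ with $U(A\cup J^*)\leq\eps$. Let $C$ be the largest cost of an edge of $J^*$ (zero if $J^*=\emptyset$). With probability at least $0.9$, the list contains a set $J$ with $U(A\cup J)\leq(1+\xi)^2\eps$ and
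\[
c(J)\leq(1+t)(1+\xi)^2\bar\rho\,c(J^*)+\frac{\ln(4/\xi)}{t}\,C.
\]
\end{lemma}
\begin{proof}
We always list the set of zero-cost edges of $L$. This set suffices if $C=0$ or $(1+2\xi)\eps>1$, so assume that neither holds. We try all possible values of $C$, and all budgets $B=C(1+\xi)^i\leq2mC$ with $i\in\Zp$. Consider the trial in which $C$ is correct and $c(J^*)\leq B\leq(1+\xi)c(J^*)$. Discard the candidates that cost more than $C$, and compute $x$ by Lemma~\ref{lem:solve}.

Form $J$ by choosing each candidate $e$ independently with probability $y_e:=\min\{1,\bar\rho x_e\}$. We have
\[
y_e(1-p_e)\geq\min\{1-p_e,\ u_ex_e\}\geq1-p_e^{x_e}.
\]
The left side is the probability that $e$ is chosen and then survives. These events are independent, so $\Ex[U(A\cup J)]\leq h(x)\leq(1+\xi)\eps$. By Markov's inequality, $U(A\cup J)\leq(1+\xi)^2\eps$ holds with probability at least $\xi/(1+\xi)\geq2\xi/3$.

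The cost $c(J)$ is a sum of independent variables in $[0,C]$, with mean at most $\mu:=(1+\xi)\bar\rho B$. Hence
\[
\Ex\bigl[\exp(t\,c(J)/C)\bigr]\leq\exp\bigl((\exp(t)-1)\mu/C\bigr)\leq\exp\bigl(t(1+t)\mu/C\bigr).
\]
So $c(J)$ exceeds $(1+t)\mu+C\ln(4/\xi)/t$ with probability at most $\xi/4$. Both required bounds therefore hold with probability at least $\xi/3$. We list $\lceil15/\xi\rceil$ independent samples in each trial, and then one of them satisfies both bounds with probability at least $0.99$.
\end{proof}

\section{A Constant-Factor Approximation Algorithm for Fixed Failure Probabilities} \label{sec:const}

In this section and the next, $F^*$ is an optimal solution and $\xi:=\eta/10$, so that $(1+\xi)^5\leq1+\eta$. Both of our algorithms for $\rnd$ end by choosing from a list, as follows.

\begin{claim} \label{cl:select}
Suppose that a given list of edge-sets contains a set $F'$ with $U(F')\leq(1+\xi)^3\eps$. In time polynomial in the input size, the length of the list and $1/\xi$, and with probability at least $0.9$, we can find a set $F$ with $c(F)\leq c(F')$ and $U(F)\leq(1+\eta)\eps$.
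\end{claim}
\begin{proof}
Estimate $U$ for each member within a factor of $1+\xi$, using Proposition~\ref{pro:fpras}. Return the cheapest member whose estimate is at most $(1+\xi)^4\eps$.
\end{proof}

\subsection*{Description of our algorithm for $\rnd$ with $\pmin>0$:}
Let $\ell:=\lceil\xi^{-2}\ln(4/\xi)\rceil$, and choose a rational $\bar\rho$ with $\rho(\pmin)\leq\bar\rho\leq(1+\xi)\rho(\pmin)$. For every $A\subseteq E$ with $|A|\leq\ell$, apply Lemma~\ref{lem:augment} with $L=E\setminus A$. Collect all the resulting sets $A\cup J$, and choose among them by Claim~\ref{cl:select}.

\begin{proofof}{Theorem~\ref{thm:const}}
For fixed $\eta$ there are polynomially many sets $A$. Consider the set $A$ that consists of the $\ell$ most expensive edges of $F^*$, or $A=F^*$ if $|F^*|\leq\ell$. Every edge of $J^*:=F^*\setminus A$ costs at most $\opt/\ell$. By Lemma~\ref{lem:augment} with $t=\xi$, with probability at least $0.9$ we collect a set $A\cup J$ whose failure probability is at most $(1+\xi)^2\eps$ and whose cost is at most
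\[
c(A)+(1+\xi)^3\bar\rho\,c(J^*)+\xi\,\opt\leq\bigl((1+\xi)^3\bar\rho+\xi\bigr)\opt\leq(1+\xi)^5\rho(\pmin)\,\opt.
\]
Claim~\ref{cl:select} completes the proof.
\end{proofof}

\section{An $O(\log n)$-Approximation Algorithm for $\rnd$} \label{sec:log}

We now allow arbitrary probabilities $p_e\in[0,1)$. We use the following two results.

\begin{proposition}[Chakrabarty, Chekuri, Khanna and Korula \cite{CCKK15}] \label{pro:cap}
There is a randomized polynomial-time $O(\log n)$-approximation algorithm for $\capk$ on multigraphs with $n$ vertices and integer capacities.
\end{proposition}

Feasibility for $\capk$ is easy to test. By repetition, we may assume that this algorithm succeeds with probability at least $0.9$.

\begin{proposition}[\cite{Karger99}, Section~2.2] \label{pro:count}
In a weighted graph with minimum cut $\lambda>0$, fewer than $n^{2\alpha}$ cuts have weight at most $\alpha\lambda$, for every $\alpha\geq1$.
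\end{proposition}

We say that a cut \emph{fails} if all of its edges fail. The next claim is a crude form of bounds in \cite{LP72,Karger99}, and we repeat Karger's argument.

\begin{claim} \label{cl:cuts}
If every cut of $(V,F)$ fails with probability at most $q>0$, then $U(F)\leq n^4q$.
\end{claim}
\begin{proof}
We may assume that $q<n^{-4}$. Put $\lambda:=\ln(1/q)$ and $a:=\lambda/(2\ln n)>2$. Give each edge the weight $\min\{u_e,\lambda\}$. Every cut has weight at least $\lambda$, and a cut of weight $W$ fails with probability at most $\exp(-W)$. List the cuts by increasing weight. By Proposition~\ref{pro:count}, the $j$th cut has weight at least $a\ln j$. Hence
\[
U(F)\leq n^2q+\sum_{j>n^2}j^{-a}\leq n^2q+\frac{n^{2-2a}}{a-1}\leq2n^2q\leq n^4q.\qedhere
\]
\end{proof}

\subsection*{Description of our two-stage algorithm for $\rnd$:}
In the first stage, we set up an instance of $\capk$ on $(G,c)$ with
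\[
k:=\lceil m\log_2(1/\eps)\rceil\qquad\text{and capacities}\qquad \hat u_e:=\min\{k,\ \lceil m\log_2(1/p_e)\rceil\},
\]
where $\hat u_e=k$ if $p_e=0$. Let $F_1$ be the solution given by Proposition~\ref{pro:cap}.

In the second stage, let $\theta:=\xi/(2n^5)$. Define $p'_e:=p_e$ for $e\in F_1$ and $p'_e:=\max\{p_e,\theta\}$ for $e\notin F_1$. Apply Lemma~\ref{lem:augment} to the probabilities $p'$, with $A=F_1$, $L=E\setminus F_1$, target $(1+\xi)\eps$ and $\bar\rho=\lceil1+\log_2(1/\theta)\rceil$. Choose among the resulting sets $F_1\cup J$ by Claim~\ref{cl:select}, using the true probabilities.

\begin{lemma} \label{lem:stage1}
With probability at least $0.9$, we have $c(F_1)=O(\log n)\cdot\opt$ and $U(F_1)\leq2n^4\eps$.
\end{lemma}
\begin{proof}
Each cut of $(V,F^*)$ fails with probability at most $\eps$, so the values $m\log_2(1/p_e)$ of its edges sum to at least $m\log_2(1/\eps)$. Its $\hat u$-capacity is therefore at least $k$. Thus $F^*$ is feasible for the $\capk$ instance, which gives the cost bound.

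Conversely, $\hat u_e\leq m\log_2(1/p_e)+1$, and a cut has at most $m$ edges. So the values $\log_2(1/p_e)$ in any cut of $(V,F_1)$ sum to at least $\log_2(1/\eps)-1$. Each such cut fails with probability at most $2\eps$, and Claim~\ref{cl:cuts} applies.
\end{proof}

Let $U'$ denote the probability of disconnection under $p'$. Clearly $U\leq U'$. The next lemma shows that little is lost in the other direction.

\begin{lemma} \label{lem:truncate}
If $U(F_1)\leq2n^4\eps$, then $U'(F_1\cup F^*)\leq(1+\xi)\eps$.
\end{lemma}
\begin{proof}
Generate the failures under $p'$ in two rounds. In the first round, each edge fails with probability $p_e$. In the second, each surviving edge fails with probability $(p'_e-p_e)/(1-p_e)$. This probability is at most $\theta$, and it is zero on $F_1$.

The first round disconnects $F_1\cup F^*$ with probability at most $\eps$. Suppose that it does not. If $F_1$ is still connected, the second round does no harm. Otherwise, fix at most $n-1$ surviving edges that join the components of $F_1$. The second round can disconnect the network only by deleting one of them. Hence
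\[
U'(F_1\cup F^*)\leq\eps+U(F_1)\cdot n\theta\leq(1+\xi)\eps.\qedhere
\]
\end{proof}

\begin{proofof}{Theorem~\ref{thm:log}}
Suppose that the first stage succeeds. By Lemma~\ref{lem:truncate}, we may use $J^*=F^*\setminus F_1$ and $t=1$ in Lemma~\ref{lem:augment}. With probability at least $0.9$, the list contains a set $J$ with
\[
U(F_1\cup J)\leq U'(F_1\cup J)\leq(1+\xi)^3\eps
\]
and $c(J)=O(\bar\rho+\ln(4/\xi))\cdot\opt=O(\log(n/\eta))\cdot\opt$. Lemma~\ref{lem:stage1} and Claim~\ref{cl:select} give the stated guarantees with probability at least $0.7$. Every step takes time polynomial in the input size and $1/\eta$.
\end{proofof}

\noindent\textbf{Remark}:
When $k$ is polynomially bounded, $\rnd$ contains $\capk$. Given capacities $\hat u_e\in\{1,\dots,k\}$, let $q:=1/(4n^4)$, $p_e:=q^{\hat u_e}$ and $\eps:=n^4q^k$. By Claim~\ref{cl:cuts}, a set that is feasible for $\capk$ has $U\leq\eps$. Any other set has $U\geq q^{k-1}=4\eps$. A factor $o(\log n)$ in Theorem~\ref{thm:log} would therefore improve, for $k=n^{\Theta(1)}$, on the factors $O(\log n)$ of \cite{CCKK15} and $O(\log k)$ of \cite{BCKS25}.

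\section{A $5$-Approximation Algorithm for $\mrnd$} \label{sec:multi}

In $\mrnd$, buying $z_e$ copies of $e$ amounts to buying one edge of cost $c_ez_e$ and capacity $z_eu_e$. Throughout this section, $\eps\leq1/2$ and
\[
s:=\frac{\eps}{1-\eps}\leq1,\qquad b_i:=\frac{s}{(i+1)(i+s)}\quad(i=1,\dots,n-1).
\]
Our algorithm buys a spanning tree whose edges fail with probabilities at most $b_1,\dots,b_{n-1}$, in some order. We need two results of Edmonds.

\begin{proposition}[see \cite{Schrijver}, Chapters~41 and~50] \label{pro:edmonds}
\leavevmode
\begin{enumerate}
\item[(i)] A minimum-weight common basis of two matroids can be found in polynomial time.
\item[(ii)] Let $H$ be a multigraph with vertex-set $X$. A vector $y\geq0$ on its edges is a convex combination of spanning trees if and only if $y(E[Y])\leq|Y|-1$ for all nonempty $Y\subseteq X$, with equality for $Y=X$.
\end{enumerate}
\end{proposition}

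Here $E[Y]$ is the set of edges with both ends in $Y$. The next lemma is our lower bound on a feasible solution. As in \cite{KV94,BCHI24}, bidirecting lets each vertex be served by its own entering arcs, at the price of counting each edge twice. That bidirecting also preserves the probability of being connected is a known fact; see \cite{McDiarmid80,GJ19}.

\begin{lemma} \label{lem:bidirect}
Let $H$ be a multigraph on $N+1$ vertices, where $1\leq N\leq n-1$. Suppose that each edge $e$ fails with probability $\exp(-w_e)$, and that $H$ stays connected with probability at least $1-\eps$. Then $\exp\bigl(-4w(E(H))/N\bigr)\leq b_i$ for all $i\leq N$.
\end{lemma}
\begin{proof}
Fix a root $r$. Replace each edge by two opposite arcs, which fail independently with the failure probability of that edge. Explore the digraph from $r$ by repeatedly testing an untested arc from a reached vertex to an unreached vertex. At most one arc of each pair is ever tested, so this process has the same distribution as the exploration of $H$. Thus, with probability at least $1-\eps$, the surviving arcs contain a spanning arborescence rooted at $r$.

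In that event, every vertex $v\neq r$ has a surviving entering arc. These $N$ events concern disjoint sets of arcs. Let $d(v)$ be the total weight of the edges at $v$, and put $a:=\exp(-2w(E(H))/N)$. The function $t\mapsto\ln(1-\exp(-t))$ is increasing and concave, and $\sum_{v\neq r}d(v)\leq2w(E(H))$. Therefore
\[
\frac1{1+s}=1-\eps\leq\prod_{v\neq r}\bigl(1-\exp(-d(v))\bigr)\leq(1-a)^N.
\]
It follows that $1+s\geq(1+\frac a{1-a})^N\geq1+\frac{Na}{1-a}$, that is, $a\leq s/(N+s)$. Since $s\leq1$, we have $s(N+1)\leq N+s$. Hence $a^2\leq b_N\leq b_i$.
\end{proof}

\subsection*{Description of our algorithm for $\mrnd$:}
For $e\in E$ and $1\leq i\leq n-1$, let $j(e,i)$ be the least positive integer $j$ with $p_e^j\leq b_i$, if this integer is at most $8$. Otherwise $t:=\ln(1/b_i)/u_e$ exceeds $8$, and we let $j(e,i)$ be any integer in $[t,t+2]$. (This tolerance spares us from computing logarithms exactly.) In both cases $p_e^{j(e,i)}\leq b_i$.

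A \emph{labelled tree} is a spanning tree of $G$ whose edges carry the labels $1,\dots,n-1$, each used once. An edge $e$ with label $i$ has \emph{price} $c_e\,j(e,i)$. The labelled trees are the common bases of a graphic matroid and a partition matroid on $E\times\{1,\dots,n-1\}$. We find one of minimum total price by Proposition~\ref{pro:edmonds}(i). For each of its edges $e$, with label $i$, we buy $j(e,i)$ copies.

\begin{lemma} \label{lem:multifeas}
The resulting network stays connected with probability at least $1-\eps$.
\end{lemma}
\begin{proof}
The probability is at least
\[
\prod_{i=1}^{n-1}(1-b_i)=\prod_{i=1}^{n-1}\frac{i\,(i+1+s)}{(i+1)(i+s)}=\frac{n+s}{n(1+s)}\geq\frac1{1+s}=1-\eps.\qedhere
\]
\end{proof}

To bound the cost, we repeatedly contract a densest subgraph of an optimal solution. This is a standard decomposition in the theory of tree packings; see \cite{Thorup07}.

\begin{proofof}{Theorem~\ref{thm:multi}}
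Let $z$ be an optimal solution. By Lemma~\ref{lem:multifeas}, it suffices to exhibit a labelled tree of price at most $5c^Tz$. Let $H$ consist of the edges with $z_e\geq1$, with weights $w_e:=z_eu_e$. We build the tree in steps, contracting part of $H$ and deleting the resulting loops in each step. Contraction does not decrease the probability of staying connected. At the start of a step, $H$ has $N+1\geq2$ vertices and the unused labels are $1,\dots,N$.

If $H$ has an edge $e$ with $p_e=0$, we give it the label $N$ and contract it. Its price is $c_e\leq c_ez_e$.

Otherwise, choose $X\subseteq V(H)$ with $|X|\geq2$ that maximizes $\kappa:=w(E[X])/(|X|-1)$. By Proposition~\ref{pro:edmonds}(ii), the vector $y_e:=w_e/\kappa$ on $E[X]$ is a convex combination of spanning trees of $H[X]$. In particular, $y_e\leq1\leq z_e$. Since $\kappa\geq w(E(H))/N$, Lemma~\ref{lem:bidirect} gives
\[
\ln(1/b_i)/u_e\leq4\kappa/u_e\qquad\text{for all }i\leq N.
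\]
We claim that $y_e\,j(e,i)\leq5z_e$ for all $e\in E[X]$ and $i\leq N$. Note that $y_e\cdot4\kappa/u_e=4z_e$. If $j(e,i)$ was computed exactly, then $j(e,i)\leq1+4\kappa/u_e$, so $y_e\,j(e,i)\leq y_e+4z_e\leq5z_e$. Otherwise $4\kappa/u_e>8$, so $y_e\leq z_e/2$, and $y_e\,j(e,i)\leq2y_e+4z_e\leq5z_e$.

By averaging over the convex combination, $H[X]$ has a spanning tree $T_X$ with
\[
\sum_{e\in T_X}c_e\max_{i\leq N}j(e,i)\leq5\sum_{e\in E[X]}c_ez_e.
\]
We give its edges the $|X|-1$ largest unused labels, in any order, and contract $X$.

When one vertex remains, the labelled edges form a labelled tree of $G$. Each edge of $H$ is charged in at most one step, so the total price is at most $5c^Tz$.
\end{proofof}

\section{Hardness of Approximation} \label{sec:hard}

All edges in this section fail with probability $1/2$. We use two known hardness results.

\begin{proposition}[see \cite{JVW90}] \label{pro:sharp}
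It is $\#$P-hard to count the connected spanning subgraphs of a graph.
\end{proposition}

\begin{proposition}[Petrank \cite{Petrank94}] \label{pro:3dm}
There are constants $\Delta$ and $\beta>0$ for which the following problem is NP-hard. We are given disjoint sets $W,X,Y$ of size $N$, and a set of triples in $W\times X\times Y$ with each element in at most $\Delta$ triples. We must distinguish the case that there are $N$ disjoint triples from the case that there are at most $(1-\beta)N$.
\end{proposition}

The tree in our second reduction is the one used for tree augmentation in \cite{FJ81,KKL04}. An additional argument is needed here, because covering one cut several times can compensate for leaving another uncovered.

\begin{proofof}{Theorem~\ref{thm:hard}}
(a) Let $H$ be a connected graph with $n\geq2$ vertices and $m_0$ edges, all of cost zero. Add $m_0+n$ unit-cost edges parallel to each edge of a spanning tree. The instance is feasible for every $\eps\geq2^{-m_0}$, and $\opt=0$ if and only if $U(E(H))\leq\eps$. An algorithm with a finite approximation factor decides whether $\opt=0$. Now $U(E(H))$ is a positive multiple of $2^{-m_0}$, so binary search on $\eps$ determines it. This solves the problem of Proposition~\ref{pro:sharp}.

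(b) Take an instance from Proposition~\ref{pro:3dm}, with $M\leq\Delta N$ triples. Build a tree $T$ by joining a root $r$ to every element of $W\cup X\cup Y$, and by attaching two new leaves $a',a''$ to $w$ for each triple $a=(w,x,y)$. For each such triple, add three unit-cost \emph{links} $a'a''$, $a'x$ and $a''y$. Replace each edge of $T$ by a bundle of $K$ zero-cost parallel edges, where $K=\lceil2\log_2n\rceil$ and $n=|V(T)|$. Put $q:=2^{-K}$. We may assume that every solution contains all the zero-cost edges.

For a set $F$ of links, let $d(t)$ be the number of links of $F$ whose path in $T$ contains the tree edge $t$, and let $\Phi(F):=\sum_t2^{-d(t)}$. If the bundle of $t$ is the only one that fails, the network is disconnected with probability $2^{-d(t)}$. Hence the failure probability of the solution differs from $q\Phi(F)$ by at most $n^2q^2\leq q$. We set
\[
\Phi_0:=\tfrac54N+M\qquad\text{and}\qquad\eps:=q(\Phi_0+1).
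\]

Suppose that there are $N$ disjoint triples. Take $a'x$ and $a''y$ for each of them, and $a'a''$ for every other triple. Then $d(t)=d_0(t)$ for all $t$, where $d_0(t):=2$ for the edges $rw$ and $d_0(t):=1$ for the other tree edges. This set has $\Phi=\Phi_0$, so $\opt\leq N+M$. A $(1+\eta,\eta)$-approximation algorithm therefore returns, with probability at least $2/3$, a set $F$ of links with
\begin{equation} \label{eq:nearopt}
|F|\leq(1+\eta)(N+M)\qquad\text{and}\qquad\Phi(F)\leq\Phi_0+O(\eta N+1).
\end{equation}
We show that any such set yields $N-O(\eta N+1)$ disjoint triples. For small $\eta$ and large $N$ this is more than $(1-\beta)N$, and (b) follows.

Let $\sigma_t:=0.28$ for the edges $rx$ and $ry$, $\sigma_t:=0.16$ for the edges $rw$, and $\sigma_t:=0.44$ for the edges $wa'$ and $wa''$. The values $\sigma_t$ sum to $0.88$ along the path of each link, and $\sum_t\sigma_td_0(t)=0.88(N+M)$. For every integer $d\neq d_0(t)$,
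\[
2^{-d}\geq2^{-d_0(t)}-\sigma_t(d-d_0(t))+0.03.
\]
Indeed, this is checked directly for $d=d_0(t)\pm1$, and the other cases follow by convexity. Let $D$ be the number of tree edges with $d(t)\neq d_0(t)$. Summing over the tree edges, we get
\[
\Phi(F)\geq\Phi_0-0.88(|F|-N-M)+0.03D.
\]
By \eqref{eq:nearopt}, $D=O(\eta N+1)$.

Call $w\in W$ \emph{regular} if $d=d_0$ on $rw$ and on the edges $wa',wa'',rx,ry$ of every triple $a=(w,x,y)$. All but at most $\Delta D$ elements of $W$ are regular. Let $w$ be regular. For each triple $a$ containing $w$, the set $F$ contains either only $a'a''$, or exactly the two links $a'x$ and $a''y$. Since $d(rw)=2$, exactly one triple is of the second kind, and we select it. The selected triples are disjoint, because $d(rx)=d(ry)=1$ for each of them.
\end{proofof}

\end{document}
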